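\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmmain}{Theorem~\ref{main}}
\newtheorem*{corfreedman}{Corollary~\ref{freedman}}
\newtheorem*{thmheight}{Theorem~\ref{height}}
\newtheorem*{thmsmall}{Theorem~\ref{smallknots}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\p}{\pi_1}
\newcommand{\del}{\partial}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\sur}{\rightsquigarrow}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}

\title{The Boundary of an Infinite Grope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the boundary of an infinite grope embedded in a compact 3-manifold bounds an embedded disc. This proves Freedman's conjecture that such a grope cannot have incompressible stages. We also show that a nontrivial knot in $S^3$ does not bound embedded gropes of arbitrarily large height.
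\end{abstract}

\maketitle

\section{Introduction}

This paper proves a conjecture of Freedman about gropes in 3-manifolds. A grope is a 2-complex built in stages: one starts with a surface, attaches surfaces to curves of a symplectic basis, attaches further surfaces to basis curves of these, and so on. It is \emph{infinite} if the process continues on every dual pair of basis curves (cf. Section~\ref{definitions}). As recorded by Conant~\cite[Section 1.4]{Con}, Freedman conjectured that no 3-manifold contains an embedded infinite grope whose stages are all incompressible. The manifold has to be taken compact (cf. Example~\ref{standard}). We prove a stronger statement, which has no incompressibility hypothesis and puts no restriction on the genera of the stages.

\begin{thmmain}
If an infinite grope $G$ is embedded in the interior of a compact 3-manifold $M$, then $\del G$ bounds an embedded disc in $M$.
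\end{thmmain}

\begin{corfreedman}
Under the same hypotheses, every surface of $G$ is compressible. More precisely, each attaching curve in the $j$-th stage bounds an embedded disc whose interior misses the first $j$ stages.
\end{corfreedman}

Thus a nontrivial knot in $S^3$ bounds no embedded infinite grope. In contrast, every knot bounds a mapped-in one, and for each $h$ some nontrivial knot bounds an embedded grope of height $h$ (cf. Section~\ref{examples}).

The same passage of~\cite{Con} records a companion conjecture of Freedman: a nontrivial knot cannot bound embedded gropes of arbitrarily large class. Here the gropes need not extend one another, so Theorem~\ref{main} does not apply. We do not settle the companion conjecture in general. We prove it for all knots when the gropes are symmetric, and for all gropes when the knot is small.

\begin{thmheight}
If a nontrivial knot $K\subset S^3$ bounds an embedded grope of height $h$, then the exterior of $K$ contains $h-1$ disjoint, pairwise nonparallel, closed essential surfaces. In particular, $h$ is at most a universal constant times the crossing number of $K$.
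\end{thmheight}

\begin{thmsmall}
A nontrivial knot whose exterior contains no closed essential surface does not bound embedded gropes of arbitrarily large class.
\end{thmsmall}

Earlier restrictions on embedded gropes came from knot invariants. A knot that bounds one of class three has trivial Alexander polynomial (cf.~\cite{Tei}). Conant~\cite{Con} proved that a knot bounding one of class $n$ has trivial finite type invariants through degree $\lceil n/2\rceil$, and Conant and Teichner~\cite{CT} developed the related theory of grope cobordism. For knots in $S^3$, the companion conjecture would therefore follow from the conjecture that finite type invariants detect the unknot. Our proofs use no such invariants. We know of no earlier proof of Corollary~\ref{freedman}.

Our setting is close to that of Horn's work on the first-order genus~\cite{Hor}, which measures a knot by the gropes it bounds in $S^3$. Horn uses the fact that the longitude dies in the knot group once the attaching curves do, and he controls an arbitrary minimal genus Seifert surface by cutting and pasting it against companion tori. We also cut and paste, using the boundaries of neighborhoods of the grope's first $j$ stages. These surfaces are closed, which matters because Kneser--Haken finiteness for surfaces with boundary needs a bound on their Betti numbers~\cite{FF}. The device of compressing a nested family of submanifolds and then applying finiteness goes back to Haken~\cite{Hak} and to McMillan's work on acyclic sets~\cite{McM}. The difficulty here is that compression destroys the grope. Lemma~\ref{inherit} isolates what survives, and the proof of Theorem~\ref{main} applies the device twice, once for each half of that lemma.

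\section{Definitions}\label{definitions}

We work in the PL category. Each surface of a grope is compact, connected, orientable and of positive genus, and has one boundary circle. It comes with a \textbf{symplectic basis} $\a_1,\b_1,\ldots,\a_g,\b_g$ of simple closed curves in its interior, disjoint except that $\a_i$ crosses $\b_i$ once. We call $(\a_i,\b_i)$ a \textbf{dual pair}.

A \textbf{grope} is a union $G=G_1\cup G_2\cup\cdots$ of the following kind. The first stage $G_1$ is a single surface, and $\del G$ means $\del G_1$. To form $G_{j+1}$ from $G_j$, choose some basis curves of the $j$-th stage, called the \textbf{attaching curves}, and glue a new surface to each along its boundary. The new surfaces make up stage $j+1$.

Suppose $G$ has finitely many stages. A basis curve with nothing attached has class one, and the boundary of a surface has class $\min_i\{\mathrm{class}(\a_i)+\mathrm{class}(\b_i)\}$. The \textbf{class} of $G$ is that of $\del G$. If it is $n$, then $\del G$ lies in $\p(G)_n$, where $\Gamma_1=\Gamma$ and $\Gamma_{n+1}=[\Gamma,\Gamma_n]$ is the lower central series of a group $\Gamma$. We say $G$ is symmetric of \textbf{height} $h$ if it has $h$ stages and every basis curve below the last stage is an attaching curve.

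\begin{defn}
A grope is \textbf{infinite} if every dual pair, in every stage, contains an attaching curve. An \textbf{embedding} of a grope $G$ in a 3-manifold is an injective map that is PL on each $G_j$. A \textbf{system} in a compact 3-manifold $X$ is a union $G$ of finitely many disjoint embedded gropes with $G\cap\del X=\del G$.
\end{defn}

\begin{rem}
We do not ask that the image be closed. Also, if the class of $G_j$ tends to infinity, then $G$ contains an infinite grope with the same boundary: in each dual pair, keep a curve whose class tends to infinity. So our results cover this broader meaning of ``infinite'' too.
\end{rem}

We will need to remove the lower part of a grope. Let $G$ be a grope in the interior of a compact 3-manifold $M$, with $P=\del G$ or $P=G_j$. Alternatively, let $G$ be a system in $M$, with $P=\del M\cup G_1$. Let $\Sigma$ be the stage immediately above $P$, so that $\Sigma=G_1$ when $P=\del G$. Take a second derived neighborhood $Y$ of $P$ in a triangulation having $P$ and $\Sigma$ as subcomplexes, and let $X$ be the closure of $M-Y$. Then $Y$ meets each surface of $\Sigma$ in a boundary collar.

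Higher stages may enter $Y$, however thin it is. But the pair $(M-P,\Sigma-P)$ is obtained from $(X,\Sigma\cap X)$ by adding an open collar along the frontier of $Y$. Shrinking this collar embeds $M-P$ in $X$, takes $\Sigma-P$ onto the interior of $\Sigma\cap X$, and carries the higher stages along. The result is a system in $X$ with first stage $\Sigma\cap X$, consisting of copies of the gropes that began with $\Sigma$. We call this \textbf{passing to the exterior} of $P$.

\begin{defn}
Let $G^0$ be a system in $X_0$. Given a system $G^{j-1}$ in $X_{j-1}$, write $\Sigma_j$ for its first stage, and pass to the exterior of $\del X_{j-1}\cup\Sigma_j$ to get a system $G^j$ in $X_j\subset\Int X_{j-1}$. Let $A_j$ be the finite set of curves $\del G^j\subset\del X_j$. We call $(X_j,A_j)_{j\geq0}$ the \textbf{exterior sequence} of $G^0$.
\end{defn}

Note that $X_{j-1}-\Int X_j$ contains $\Sigma_j$, together with annuli joining the attaching curves of $\Sigma_j$ to the curves of $A_j$.

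\begin{defn}
A loop in a space $W$ is \textbf{$m$-deep} in $W$ if it is killed by every homomorphism from the fundamental group of its component to a 2-group of order at most $2^m$. It is \textbf{deep} in $W$ if it is $m$-deep for every $m$.
\end{defn}

Continuous maps take $m$-deep loops to $m$-deep loops. A group of order $2^m$ is nilpotent of class at most $m$, so loops in $\p(W)_{m+1}$ are $m$-deep. A group is \textbf{residually 2} if every nontrivial element survives in a finite 2-group quotient. Free groups are residually 2. So are closed orientable surface groups, since they are residually free~\cite{Bau}. By a theorem of Gruenberg~\cite{Gru}, a free product of residually 2 groups is residually 2.

Two elementary facts complete the preparation.

\begin{prop}\label{basic}
Let $(X_j,A_j)$ be the exterior sequence of a system in which every dual pair in the first $k$ stages contains an attaching curve.
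\begin{enumerate}
\item For $j\leq k$, each curve of $A_j$ is $(k-j)$-deep in $X_j-\Int X_k$.
\item If all curves of $A_k$ are nullhomotopic in $X_0$, then so are all curves of $A_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $j<k$. In $X_j-\Int X_{j+1}$, each curve of $A_j$ is a product of commutators $[a_i,b_i]$, where $a_i$ or $b_i$ is freely homotopic to a curve of $A_{j+1}$. Downward induction on $j$ gives (2). It also shows that each curve of $A_j$ lies in $\p(X_j-\Int X_k)_{k-j+1}$, which gives (1).
\end{proof}

\begin{lem}\label{cover}
If $\a$ is $(2m+1)$-deep in a polyhedron $W$, then its lifts to any double cover of $W$ are $m$-deep loops.
\end{lem}
\begin{proof}
We may assume that $W$ and the cover are connected, so the cover corresponds to an index two subgroup $\Gamma'\subset\p(W)$. Let $\Lambda$ be the kernel of a map from $\Gamma'$ to a 2-group of order at most $2^m$, and let $g\notin\Gamma'$. Then $\Lambda\cap g\Lambda g^{-1}$ is normal in $\p(W)$, and its index is a power of two no larger than $2^{2m+1}$. It therefore contains every conjugate of $\a$.
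\end{proof}

\section{Examples}\label{examples}

The examples below show that infinite gropes do embed in $S^3$, and that compactness, embeddedness and infiniteness are all needed in Theorem~\ref{main}.

\begin{exam}\label{standard}
Add a trivial handle to a disc in $S^3$. The resulting punctured torus has a dual pair of curves bounding discs on opposite sides. Add a small trivial handle to the interior of each of these discs, and repeat. This gives an embedded infinite grope $G$ with unknotted boundary, familiar from the Alexander horned sphere~\cite{Can}.

Choose regular neighborhoods of the $G_j$, each in the interior of the next, and let $U$ be their union. The group $\p(G_j)$ is free on the basis curves of stage $j$. It injects into $\p(G_{j+1})$, because its generators map to nontrivial elements of distinct free factors. Hence every surface of $G$ is $\p$-injective in the open 3-manifold $U$.
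\end{exam}

\begin{exam}
If $\Gamma$ is a knot group, then $\Gamma_2=[\Gamma,\Gamma_2]$. Thus every element of $\Gamma_2$ bounds a mapped-in surface on which one curve of each dual pair again lies in $\Gamma_2$. The longitude lies in $\Gamma_2$, so it bounds an infinite grope mapped into the knot exterior.
\end{exam}

\begin{exam}
View the punctured torus of Example~\ref{standard} as a disc with two bands, and tie the bands into knots $J$ and $L$ without twisting. The boundary is Horn's knot $K(J,L)$, which is nontrivial when $J$ and $L$ are~\cite[Theorem 4.6]{Hor}. Tying a band replaces a solid torus encircling it by a knot exterior. This solid torus meets one of the two discs in a meridian disc and misses the other, and its meridian becomes the longitude of the knot. If $J$ and $L$ bound embedded gropes of height $h$, we may substitute these for the two meridian discs. So $K(J,L)$ bounds an embedded grope of height $h+1$. By induction, every height is attained by a nontrivial knot.
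\end{exam}

\section{Gropes and Incompressible Surfaces}

Through Proposition~\ref{nested}, $N$ denotes a compact orientable 3-manifold, which may be reducible or disconnected. A closed orientable surface in $\Int N$ is \textbf{injective} if each of its components is $\p$-injective in $N$. Spheres are allowed.

\subsection{Surgery on Regions}

A \textbf{region} is a compact 3-dimensional submanifold $X\subset\Int N$, possibly empty or disconnected. A \textbf{pair} $(X,Z)$ consists of regions with $Z\subset\Int X$. A sequence of regions is \textbf{nested} if each lies in the interior of the previous one.

Let $D\subset\Int N$ be a disc with $D\cap\del X=\del D$, where $\del D$ may be inessential. \textbf{Surgery} along $D$ removes a thin product neighborhood of $D$ from $X$ if $D\subset X$, and adds one to $X$ otherwise. A surgery on a pair $(X,Z)$ is a surgery on $X$ or on $Z$ along a disc that meets $\del X\cup\del Z$ only in its boundary. We write $X\sur X'$ or $(X,Z)\sur(X',Z')$ for a finite sequence of surgeries and ambient isotopies supported in $\Int N$.

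A surgery can change each of the manifolds $X$, $N-\Int X$ and $X-\Int Z$ in only two ways: by a \textbf{cut} along a properly embedded disc, or by the addition of a 2-handle inside $N$. Depth passes forward along these moves, and triviality passes backward.

\begin{lem}\label{inherit}
Let $W\subset N$ be a compact 3-dimensional submanifold, and let $W'$ be obtained from it by finitely many cuts, 2-handle additions and isotopies, all taking place in $\Int N$.
\begin{enumerate}
\item A loop in $W\cap\del N$ that is $m$-deep in $W$ is $m$-deep in $W'$.
\item If every component of $W'$ has residually 2 fundamental group, then every loop that is deep in $W$ is nullhomotopic in $N$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) it suffices to treat one move. If a 2-handle is added, then $W\subset W'$ and the claim is clear. If $W$ is cut, then $W$ is $W'$ with a 1-handle attached. Basing both groups on the loop, $\p(W')$ is a free factor of $\p(W)$. Every homomorphism defined on $\p(W')$ therefore extends to $\p(W)$, and (1) follows.

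For (2), call a submanifold \emph{good} if, for each of its components $C$, the map $\p(C)\to\p(N)$ factors through a residually 2 group. A loop that is deep in a good submanifold is nullhomotopic in $N$, and $W'$ is good. So it suffices to show that a submanifold is good if it becomes good after one move. For a 2-handle addition, compose with the inclusion. For a cut, the group of the affected component is $\p(C_1)*\p(C_2)$ or $\p(C_1)*\mathbb Z$, where the $C_i$ are the components that result. Suppose $\p(C_i)\to\p(N)$ factors through the residually 2 group $Q_i$. Then the map from the free product factors through $Q_1*Q_2$ or $Q_1*\mathbb Z$, which is residually 2 by Gruenberg's theorem.
\end{proof}

\begin{lem}\label{descent}
Let $(X_1,Z_1),(X_2,Z_2),\ldots$ be a finite or infinite sequence of pairs with $X_{i+1}\sur Z_i$. Then there are nested regions $E_1\supset E_2\supset\cdots$ with injective boundaries such that $(X_i,Z_i)\sur(E_i,E_{i+1})$ for each $i$.
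\end{lem}
\begin{proof}
If a closed orientable surface $F\subset\Int N$ is not injective, the loop theorem provides a disc that meets $F$ only in its boundary, which is essential in $F$~\cite[Lemma 6.1]{Hem}. Surgery along this disc lowers the sum of the squares of the genera of the components. Hence $X_1\sur E_1$ for some $E_1$ with injective boundary.

Suppose $E_i$ has been constructed and $X_i\sur E_i$. We claim that $(X_i,Z_i)\sur(E_i,Z)$ for some $Z$. Carry out the moves leading from $X_i$ to $E_i$ in order, applying the isotopies to both regions. Before a surgery along a disc $D$, make $D$ transverse to the boundary of the inner region. The intersection consists of circles in $\Int D$. Surgery on the inner region along an innermost subdisc of $D$ is a surgery on the pair, and it removes one circle. When no circles remain, $D$ misses the inner region, and surgery along $D$ is also a surgery on the pair. This proves the claim.

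Now compress $\del E_i\cup\del Z$ as in the first paragraph. Since $\del E_i$ is injective, all the discs have boundary on the inner region. We arrive at a pair $(E_i,E_{i+1})$ with injective boundaries. Finally $X_{i+1}\sur Z_i\sur E_{i+1}$, so the induction continues.
\end{proof}

\subsection{Consequences of Kneser--Haken Finiteness}

We use the following form of the finiteness theorem (\cite{Hak}, \cite[Chapter III]{Jac}). For a compact, connected, orientable, irreducible 3-manifold there is a number $\eta$ such that any family of disjoint, pairwise nonparallel, closed orientable incompressible surfaces has at most $\eta$ members. One may take $\eta$ to be a universal constant times the number of tetrahedra in a triangulation. It follows that cutting along any closed orientable incompressible surface, connected or not, leaves at most $\eta+1$ pieces that are not products.

\begin{defn}
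A compact connected 3-manifold is \textbf{plain} if it is a connected sum of balls, copies of $S^2\times S^1$, and products $F\times I$ with $F$ a closed orientable surface. We allow the empty sum $S^3$.
\end{defn}

The fundamental group of a plain manifold is a free product of surface groups and infinite cyclic groups. It is therefore residually 2, and it retracts onto the fundamental group of each boundary component.

\begin{lem}\label{finite}
There is a number $c(N)$ such that, for every injective surface $F\subset \Int N$, at most $c(N)$ of the pieces of $N$ cut along $F$ fail to be plain.
\end{lem}
\begin{proof}
Add spheres to $F$ until every piece becomes irreducible when its boundary spheres are capped off. An orientable manifold glued from plain manifolds along spheres is plain, so the number of pieces that are not plain does not go down. Now cut $N$ along the spheres of $F$ only, and cap off all boundary spheres. Each resulting manifold is a union of irreducible manifolds along incompressible surfaces, so it is irreducible. By uniqueness of prime decompositions, those other than $S^3$ form a list that depends only on $N$. Apply the finiteness theorem to each manifold on the list, and note that a punctured product is plain.
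\end{proof}

\begin{lem}\label{stable}
Let $E_1\supset E_2\supset\cdots$ be nested regions with injective boundaries, let $x\in\del N$, and let $U_k$ be the component of $N-\Int E_k$ containing $x$. For all sufficiently large $k$ and all $l\geq k$, the map $\p(U_k,x)\to\p(U_l,x)$ has a left inverse.
\end{lem}
\begin{proof}
Cut $N$ along $\del E_1\cup\cdots\cup\del E_k$. The dual graph has a vertex for each piece and an edge for each component of the surface, and its first Betti number is at most $b_1(N)$. The pieces in $U_k$ span a connected subgraph $T_k$, and $T_k$ is a subgraph of $T_{k+1}$. Both $b_1(T_k)$ and the number of vertices of $T_k$ that are not plain are nondecreasing in $k$. Both are bounded, the second by Lemma~\ref{finite}, so both are eventually constant.

For such $k$ and for $l\geq k$, the quotient $T_l/T_k$ is a tree. Thus $U_l$ is built from $U_k$ by attaching plain pieces one at a time, each along a single boundary component. The group of such a piece retracts onto the group of that component. By van Kampen's theorem, each attachment induces a map on $\p$ with a left inverse.
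\end{proof}

\subsection{Infinite Gropes}

\begin{prop}\label{nested}
Let $X_1\supset X_2\supset\cdots$ be nested regions in $N$, and let $A_j$ be a finite set of loops in $\del X_j$. Suppose that for all $j$ and $m$ there is a $k>j$ such that every loop of $A_j$ is $m$-deep in $X_j-\Int X_k$. Then, for some $j$, every loop of $A_j$ is nullhomotopic in $N$.
\end{prop}
\begin{proof}
We first remove the dependence of $k$ on $m$.

Claim: For each $j$ there are an index $k(j)>j$ and a region $Z_j\subset\Int X_j$ such that $X_{k(j)}\sur Z_j$ and every loop of $A_j$ is deep in $X_j-\Int Z_j$.

To prove the claim, take $X_j$ as the ambient manifold and apply Lemma~\ref{descent} to the pairs $(X_l,X_{l+1})$ with $l>j$. We get nested regions $E_{j+1}\supset E_{j+2}\supset\cdots$, whose boundaries are injective in $X_j$, such that $X_l\sur E_l$ inside $X_j$. Since $A_j$ is finite, there is a $k$ for which Lemma~\ref{stable} holds at a basepoint on each loop of $A_j$.

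Let $\a\in A_j$ and fix $m$. For some $l\geq k$, the loop $\a$ is $m$-deep in $X_j-\Int X_l$. It lies on the boundary of the ambient manifold, so it is $m$-deep in $X_j-\Int E_l$ by Lemma~\ref{inherit}(1). Applying the left inverse from Lemma~\ref{stable}, we see that $\a$ is $m$-deep in $X_j-\Int E_k$. As $k$ does not depend on $m$, the claim holds with $k(j)=k$ and $Z_j=E_k$.

Now return to the ambient manifold $N$. Set $j_1=1$ and $j_{i+1}=k(j_i)$. Surgeries inside $X_{j_i}$ are also surgeries in $N$, so the pairs $(X_{j_i},Z_{j_i})$ satisfy the hypothesis of Lemma~\ref{descent}. We get nested regions $E'_1\supset E'_2\supset\cdots$, whose boundaries are injective in $N$, with
$$(X_{j_i},Z_{j_i})\sur(E'_i,E'_{i+1}).$$
By Lemma~\ref{finite}, there is an $i\leq c(N)+1$ for which every component of $E'_i-\Int E'_{i+1}$ is plain, and so has residually 2 fundamental group. This manifold is obtained from $W=X_{j_i}-\Int Z_{j_i}$ by cuts, 2-handle additions and isotopies. The loops of $A_{j_i}$ are deep in $W$ by the claim, so they are nullhomotopic in $N$ by Lemma~\ref{inherit}(2).
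\end{proof}

\begin{prop}\label{proper}
Let $G$ be a system of infinite gropes in a compact 3-manifold $X$, orientable or not. Then each curve of $\del G$ bounds a properly embedded disc in $X$.
\end{prop}
\begin{proof}
Let $(X_j,A_j)$ be the exterior sequence of $G$, and let $N\to X$ be the orientation double cover. By Proposition~\ref{basic}(1) and Lemma~\ref{cover}, the preimages of the $X_j$ and the lifts of the $A_j$, for $j\geq1$, satisfy the hypotheses of Proposition~\ref{nested}. So for some $j$ all lifts of the curves of $A_j$ are nullhomotopic in $N$, and the curves themselves are nullhomotopic in $X$. By Proposition~\ref{basic}(2), the curves of $\del G$ are nullhomotopic in $X$. Dehn's lemma provides the discs.
\end{proof}

\begin{thm}\label{main}
If an infinite grope $G$ is embedded in the interior of a compact 3-manifold $M$, then $\del G$ bounds an embedded disc in $M$.
\end{thm}
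\begin{proof}
Pass to the exterior of $\del G$ and apply Proposition~\ref{proper}. The resulting disc, together with the boundary collar that was removed from $G_1$, is an embedded disc bounded by $\del G$.
\end{proof}

\begin{cor}\label{freedman}
Under the same hypotheses, every surface of $G$ is compressible. More precisely, each attaching curve in the $j$-th stage bounds an embedded disc whose interior misses the first $j$ stages.
\end{cor}
\begin{proof}
Pass to the exterior of $G_j$, apply Proposition~\ref{proper}, and extend each disc by the boundary collar removed from the corresponding surface of stage $j+1$. Every surface of an infinite grope contains an attaching curve, and this curve is nonseparating. So the disc it bounds is a compressing disc.
\end{proof}

\subsection{Finite Gropes Bounded by a Knot}

From here on, $N$ is the exterior of a nontrivial knot $K\subset S^3$. Its longitude $\ell$ is nontrivial in $\p(N)$. A closed connected surface in $N$ is \textbf{essential} if it is incompressible, has positive genus, and is not parallel to $\del N$. Passing to the exterior of $K$ turns an embedded grope bounded by $K$ into a system in $N$ bounded by $\ell$.

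\begin{thm}\label{height}
If a nontrivial knot $K\subset S^3$ bounds an embedded grope of height $h$, then the exterior of $K$ contains $h-1$ disjoint, pairwise nonparallel, closed essential surfaces. In particular, $h$ is at most a universal constant times the crossing number of $K$.
\end{thm}
\begin{proof}
We may assume $h\geq2$. Let $(X_j,A_j)$ be the exterior sequence, with $X_0=N$, and put $Y_j=S^3-\Int X_j$. Then $Y_j$ deformation retracts to $Y_{j-1}\cup\Sigma_j$, where $\Sigma_j$ is attached along $A_{j-1}$.

The curve $\ell$ is a basis of $H_1(Y_0)$. If $A_{j-1}$ is a basis of $H_1(Y_{j-1})$ and $H_2(Y_{j-1})=0$, the Mayer--Vietoris sequence shows that $H_1(Y_j)\cong H_1(\Sigma_j)$, that $H_2(Y_j)=0$, and that $H_1(Y_{j-1})\to H_1(Y_j)$ is zero. For $j<h$ all basis curves of $\Sigma_j$ are attaching curves, so $A_j$ is again a basis of $H_1(Y_j)$. By Alexander duality, each $X_j$ is connected, linking numbers pair $H_1(X_j)$ perfectly with $H_1(Y_j)$, and $H_1(X_{j+1})\to H_1(X_j)$ is zero for $0\leq j<h$.

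Claim 1: The curves of $A_{h-1}$ are deep in $X_{h-1}$. We use the standard argument for longitudes of boundary links. The disjoint surfaces of $\Sigma_h$ define a map from $X_{h-1}$ to a wedge of circles. On $H_1$ this map records linking numbers with $A_{h-1}$, so it is an isomorphism. Stallings' theorem~\cite{Sta} says that a homomorphism of groups which is bijective on $H_1$ and onto on $H_2$ is bijective on all lower central quotients. Hence the kernel of our map on $\p$ lies in every term of the lower central series. Each curve of $A_{h-1}$ can be pushed off $\Sigma_h$, so it lies in this kernel.

Apply Lemma~\ref{descent} to the pairs $(X_j,X_{j+1})$ with $1\leq j<h$. This gives regions $E_1\supset\cdots\supset E_h$ with injective boundaries. Put $E_0=N$.

Claim 2: The maps $H_1(E_{j+1})\to H_1(E_j)$ are zero. It suffices to check that surgery on a pair $(X,Z)$ preserves the vanishing of $H_1(Z)\to H_1(X)$. This is clear if $X$ grows or $Z$ shrinks. If $X$ is cut to give $X'$, then $H_1(X')\to H_1(X)$ is injective. If a 2-handle is added to $Z$ to give $Z'$, then $H_1(Z)\to H_1(Z')$ is onto. The same reasoning applies for $j=0$, with $X=N$ held fixed.

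By Proposition~\ref{basic}(2), some curve of $A_{h-1}$ is nontrivial in $\p(N)$. Claim 1 and Lemma~\ref{inherit}(2) then show that $E_{h-1}$ has a component $C$ that is not simply connected. Since $\del C$ is injective, $\p(C)$ injects into $\p(N)$.

For $0\leq j<h$, consider the component of $E_j$ containing $C$. Let $F_j$ be the boundary component that separates it from $K$, and let $V_j$ be the side of $F_j$ in $S^3$ that misses $K$. Then
$$N=V_0\supset V_1\supset\cdots\supset V_{h-1}\supset C.$$
No $V_j$ is a ball, so each $F_j$ has positive genus and $H_1(F_j)\to H_1(V_j)$ is nonzero. On the other hand, Claim 2 shows that $H_1(F_j)\to H_1(V_i)$ is zero for $i<j$. Hence $V_i-\Int V_j$ is not a product, and $F_i$ is not parallel to $F_j$. As $F_0=\del N$, the surfaces $F_1,\ldots,F_{h-1}$ are the ones required.

The last assertion follows from the finiteness theorem, because $N$ has a triangulation whose size is linear in the crossing number of $K$.
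\end{proof}

\begin{prop}\label{seifert}
If $K$ bounds an embedded grope of class $m+1$, then there is an incompressible Seifert surface $S\subset N$, disjoint from $\ell$, such that $\ell$ is $m$-deep in $N-S$.
\end{prop}
\begin{proof}
Let $W$ be a regular neighborhood of the grope in $N$. It meets $\del N$ in an annulus around $\ell$, and $\ell$ is $m$-deep in $W$. The basis curves generate $H_1(W)$. Each of them lies in the first stage or misses it, and so has linking number zero with $K$. Thus a map $N\to S^1$ inducing abelianization, standard on $\del N$, can be made constant on $W$. The preimage of another generic point contains a Seifert surface $S$ disjoint from $W$.

Suppose $S$ has a compressing disc $D$. As in the proof of Lemma~\ref{descent}, cuts and 2-handle additions along innermost subdiscs of $D$ make $W$ disjoint from $D$, while keeping it disjoint from $S$. By Lemma~\ref{inherit}(1), $\ell$ remains $m$-deep in $W$. Compress $S$ along $D$ and discard any closed component. The genus of $S$ drops, so after finitely many steps $S$ is incompressible.
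\end{proof}

\begin{thm}\label{smallknots}
A nontrivial knot whose exterior contains no closed essential surface does not bound embedded gropes of arbitrarily large class.
\end{thm}
\begin{proof}
Let $S$ be an incompressible Seifert surface. A closed incompressible surface in $N$ cut along $S$ would be incompressible in $N$. It would carry no meridian, so it would be essential. Hence the cut manifold, which is irreducible with connected boundary, is a handlebody. The curve $\ell$ is nontrivial in the free group $\p(N-S)$, so there is an $m(S)$ such that $\ell$ is not $m(S)$-deep in $N-S$.

Wilson~\cite{Wil} proved that a knot with infinitely many isotopy classes of incompressible Seifert surfaces has a closed essential surface in its exterior. So a single $m$ serves for all $S$. By Proposition~\ref{seifert}, $K$ bounds no embedded grope of class greater than $m$.
\end{proof}

\end{document}
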